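\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\T}{\mathbb T_L^d}
\newcommand{\G}{\mathscr G_\mu}
\newcommand{\B}{\mathcal B_\kappa}

\begin{document}

\title{\Large Dissipation and Equilibrium in Non--Conservative Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chayes and Lei showed that, at low density, the grand canonical McKean--Vlasov equation relaxes to its uniform state exponentially fast, at a rate independent of the volume. We give a short, self--contained proof. The free energy is differentiated along the solution, and the dissipation due to the reaction term alone is shown to dominate the excess free energy. No transport distance, time discretization or convexity of the free energy is needed. The constants are explicit, and they involve only the uniform density and the pointwise bounds on the solution.
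\end{abstract}

\section{Introduction}

The subject of this note is a McKean--Vlasov fluid on a torus of side $L$ which exchanges particles with a reservoir. Without the reservoir, mass must diffuse across the system, and relaxation slows down as $L$ grows (see \cite{CP}). The main theorem of Chayes and Lei \cite[Theorem 1.1]{CL} says that with the reservoir, and at low density, this slowdown is absent. Their proof constructs a JKO--type scheme, controls its iterates in Fourier norms, shows that it converges, and uses local convexity of the free energy to obtain a contraction at each step.

Here we work directly with the equation, by the entropy dissipation method (see \cite{BE,CMV}). The inequality to be proved is of Polyak--\L ojasiewicz type \cite{P}, and we reach it through a secant inequality, a route familiar in optimization \cite{KNS}. The closest precedent we know is the work of Liu, Majka and Szpruch \cite{LMS}. They derive such an inequality from two--sided density bounds for birth--death flows of probability measures, assuming a convex energy. The use of a reaction term to obtain decay also appears in \cite{LLN,KV,MZ}. From \cite{CL} we take the gradient form of the equation, the lower bound on its reaction coefficient, and the maximum principle argument of Proposition \ref{inv}(i). All of these are rederived below.

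Two observations are added to this standard method. First, if the pointwise bounds on the density are preserved by the dynamics, then the repulsive part of the interaction is small (Proposition \ref{inv}(ii)). Second, by H--stability, only the repulsive part needs to be controlled (the Claim in Section \ref{coer}). Together they replace convexity, which may fail under the stated hypotheses (Remark \ref{nonconvex}).

\subsection{Dynamics}

We write $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ for the norm of $L^p(\T)$ and the inner product of $L^2(\T)$, and $f_\pm=\max(\pm f,0)$. Throughout, $W\in C^2(\T)$ is even and \emph{H--stable}:
\[
\langle f,W*f\rangle\ge0\qquad\text{whenever } f\ge 0 .
\]
For a chemical potential $\mu\in\mathbb R$, and with $w_N=W*N$, the equation is
\begin{equation}\label{eq}
\partial_tN=\Delta N+\nabla\cdot(N\nabla w_N)+e^{\frac12(\mu-w_N)}-Ne^{-\frac12(\mu-w_N)},
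\end{equation}
and the free energy is
\[
\G(N)=\int_{\T}\big(N\log N-(1+\mu)N\big)\,dx+\tfrac12\langle N,W*N\rangle .
\]
As in \cite{CL}, $N_t$ is the density at time $t$. The routine facts about classical solutions are proved in the Appendix.

H--stability gives $w:=\int W\ge0$, so there is a unique $m>0$ with $\log m+wm=\mu$. This is the uniform state, called $\textsc{m}_0$ in \cite{CL}. The first variation of $\G$ at a positive density $N$ is
\begin{equation}\label{Phi}
\Phi_N=\log N-\mu+w_N=\log(N/m)+W*(N-m),
\end{equation}
and for positive densities Eq.~\eqref{eq} reads
\begin{equation}\label{grad}
\partial_tN=\nabla\cdot(N\nabla\Phi_N)-2\sqrt N\,\sinh(\Phi_N/2).
\end{equation}

\subsection{Statement of the Main Theorem}

Fix $0<\kappa<\frac12$ and put
\[
a=\kappa m,\qquad b=\frac m\kappa,\qquad \ell=\log\frac1\kappa,\qquad \alpha=\frac{\ell}{b-m}.
\]
Let $\B$ be the set of continuous densities with $a<N<b$. We call $\B$ \emph{invariant} if every classical solution of Eq.~\eqref{eq} which lies in $\B$ at some time remains there afterwards. This is the conclusion of \cite[Proposition 4.1]{CL}, and it is the low density hypothesis of their main theorem.

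\begin{thm}[Main Theorem]\label{main}
Suppose that $\B$ is invariant, and let $N_0\in\B\cap C^2(\T)$. Then the solution of Eq.~\eqref{eq} exists for all $t\ge0$ and satisfies
\[
\sigma\|N_t-m\|_2^2\ \le\ \G(N_t)-\G(m)\ \le\ \big[\G(N_0)-\G(m)\big]e^{-\lambda t},
\]
where $\sigma=\alpha/12$ and $\lambda=\alpha\sqrt{\kappa m}/36$ depend only on $\kappa$ and $m$.
\end{thm}

This contains \cite[Theorem 1.1]{CL}. There it is assumed that $\sum_k|k|^2|\hat f(k)|<\infty$ for $f=W$ and $f=\log N_0$, which makes $W$ and $N_0$ twice continuously differentiable. The remaining assumptions there, finite range and $\sup_k|k|^4|\hat W(k)|<\infty$, are not needed. For a fixed kernel of finite range, $m$ is the same for all large $L$, and hence so are $\sigma$ and $\lambda$.

Corollary \ref{dist} recovers the decay estimate of \cite[Theorem 1.2]{CL}. The other assertions of that theorem, on the metric and the JKO--type scheme themselves, play no role here and are not reproved.

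\section{Invariance of the Density Bounds}

Only part (ii) of the next proposition enters the proof of Theorem \ref{main}. Part (i) shows that the hypothesis of the theorem holds for small $m$, uniformly in $L$ when the kernel is fixed and of finite range.

\begin{prop}\label{inv}
\textup{(i)} If $b\|W\|_1+b^{3/2}\|\Delta W\|_1<\ell$, then $\B$ is invariant.

\textup{(ii)} If $\B$ is invariant, then $\|W_+\|_1\le\alpha$.
\end{prop}

\begin{proof}
At a point where $\nabla N=0$, the equation becomes
\begin{equation}\label{crit}
\partial_tN=\Delta N+N\Delta w_N-2\sqrt N\,\sinh(\Phi_N/2).
\end{equation}

(i) Consider the first time a solution touches $b$ (upper signs) or $a$ (lower signs). At the point of contact we have $\nabla N=0$, $\pm\Delta N\le0$ and $\pm\partial_tN\ge0$. Also $|\Delta w_N|\le b\|\Delta W\|_1$, and $\pm\Phi_N\ge\ell-b\|W\|_1>0$ by Eq.~\eqref{Phi}. Then Eq.~\eqref{crit} gives the contradiction
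\[
\pm\partial_tN\le\sqrt N\,\big(b^{3/2}\|\Delta W\|_1+b\|W\|_1-\ell\big)<0 .
\]

(ii) Suppose that $(b-m)\|W_+\|_1>\ell$. Approximating the indicator of $\{W>0\}$ in $L^1$, we find a smooth $M$ with $m\le M\le b$ and $W*(M-m)(0)>\ell$. At a maximum point $x_0$ of $w_M$,
\[
W*(M-m)(x_0)>\ell,\qquad \Delta w_M(x_0)\le0 .
\]
Modify $M$ in a ball of radius $r$ about $x_0$ to obtain a smooth $N_0$, with $a\le N_0\le b$, which equals $a$ near $x_0$. As $r\to0$ we have $N_0\to M$ in $L^1$, and so $w_{N_0}\to w_M$ in $C^2$. By Eqs.~\eqref{Phi} and \eqref{crit}, the solution starting from $N_0$ satisfies
\[
\partial_tN_t(x_0)\big|_{t=0}\ \xrightarrow[r\to0]{}\ a\,\Delta w_M(x_0)-2\sqrt a\,\sinh\frac{W*(M-m)(x_0)-\ell}{2}<0 .
\]
Fix a small $r$. Then $N_t(x_0)<a$ for all small $t>0$; fix one such $t$. By continuous dependence (Lemma \ref{exist}), the same inequality holds for the solution starting from $(1-\varepsilon)N_0+\varepsilon m\in\B$ when $\varepsilon>0$ is small. So $\B$ is not invariant.
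\end{proof}

\section{Proof of the Main Theorem}

\subsection{Coercivity Estimates}\label{coer}

\begin{prop}\label{PL}
If $\|W_+\|_1\le\alpha$, then for every $N\in\B$,
\[
\frac{\alpha}{12}\|N-m\|_2^2\ \le\ \G(N)-\G(m)\ \le\ \frac{36}{\alpha}\|\Phi_N\|_2^2 .
\]
\end{prop}

\begin{proof}
Let $u=N-m$, $S=\langle u,\log(N/m)\rangle$ and $Q=\langle u,W*u\rangle$, so that $\langle u,\Phi_N\rangle=S+Q$.

\medskip
\noindent\textbf{Claim.} We have $S\ge\alpha\|u\|_2^2$, and $Q\ge-\theta S$ with $\theta=\frac56$.

\noindent\emph{Proof of Claim.} Since the logarithm is concave, the slope $\log(N/m)/(N-m)$ decreases in $N$. It equals $1/m$ at $N=m$ and $\alpha$ at $N=b$. Hence
\[
S\ \ge\ \alpha\|u_+\|_2^2+\frac1m\|u_-\|_2^2 .
\]
Because $\ell>\log2$, we have $\alpha m=\ell/(e^\ell-1)<\log 2<(\frac56)^2$. The display therefore gives both $S\ge\alpha\|u\|_2^2$ and $S\ge2\sqrt{\alpha/m}\,\|u_+\|_2\|u_-\|_2$. Now expand $Q$ using $u=u_+-u_-$. The two diagonal terms are nonnegative by H--stability, so Young's inequality yields
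\[
Q\ \ge\ -2\langle u_+,W_+*u_-\rangle\ \ge\ -2\alpha\|u_+\|_2\|u_-\|_2\ \ge\ -\sqrt{\alpha m}\,S\ \ge\ -\tfrac56S .\quad\blacksquare
\]

\medskip
By the Claim,
\begin{equation}\label{secant}
\langle u,\Phi_N\rangle\ \ge\ (1-\theta)S\ \ge\ (1-\theta)\alpha\|u\|_2^2 .
\end{equation}
The segment $m+su$, $0\le s\le1$, lies in $\B$, and
\begin{equation}\label{segment}
\G(N)-\G(m)=\int_0^1\langle u,\Phi_{m+su}\rangle\,ds .
\end{equation}
By \eqref{secant} applied to $m+su$, the integrand is at least $(1-\theta)\alpha s\|u\|_2^2$. Thus
\begin{equation}\label{lower}
\G(N)-\G(m)\ \ge\ \tfrac12(1-\theta)\alpha\|u\|_2^2 .
\end{equation}
The integrand is also at most $S+sQ$, since the logarithm is increasing. Moreover, \eqref{secant} and Cauchy--Schwarz give $(1-\theta)\alpha\|u\|_2\le\|\Phi_N\|_2$. Using \eqref{secant} once more to bound $S$, we get
\begin{equation}\label{upper}
\G(N)-\G(m)\ \le\ S+\frac Q2\ =\ \frac{S+\langle u,\Phi_N\rangle}{2}\ \le\ \frac{\langle u,\Phi_N\rangle}{1-\theta}\ \le\ \frac{\|\Phi_N\|_2^2}{(1-\theta)^2\alpha}.
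\end{equation}
With $\theta=\frac56$, these are the stated bounds.
\end{proof}

\subsection{Exponential Decay}

\noindent\emph{Proof of Theorem \ref{main}.}
The solution stays in $\B$, so it is global by Lemma \ref{exist}. By Proposition \ref{inv}(ii), Proposition \ref{PL} applies to each $N_t$. Multiply Eq.~\eqref{grad} by $\Phi=\Phi_{N_t}$ and integrate. Since $2\Phi\sinh(\Phi/2)\ge\Phi^2$ and $N_t>a$,
\begin{align*}
\frac{d}{dt}\G(N_t)&=-\int_{\T}\Big(N_t|\nabla\Phi|^2+2\sqrt{N_t}\,\Phi\sinh(\Phi/2)\Big)dx\\
&\le-\sqrt a\,\|\Phi\|_2^2\ \le\ -\frac{\alpha\sqrt a}{36}\big[\G(N_t)-\G(m)\big].
\end{align*}
Integrating in time gives the decay of the free energy. The $L^2$ estimate is the lower bound of Proposition \ref{PL}. \qed

\medskip
The decay in the distance $\mathbb D$ of \cite{CL} follows at once. Put
\[
\Omega_N=\sqrt N\,\frac{\sinh(\Phi_N/2)}{\Phi_N/2}\ \ge\ \sqrt N .
\]
By definition, $\mathbb D^2$ is the infimum of $\int_0^1\!\int_{\T}(\rho_s|V_s|^2+\Omega_{\rho_s}q_s^2)\,dx\,ds$ over paths $\rho_s$ which join the two given densities and solve $\partial_s\rho_s+\nabla\cdot(\rho_sV_s)=-\Omega_{\rho_s}q_s$.

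\begin{cor}\label{dist}
Under the hypotheses of Theorem \ref{main}, with $g^2=(\kappa m)^{-1/2}$,
\[
\mathbb D^2(N_t,m)\le\frac{g^2}{\sigma}\big[\G(N_0)-\G(m)\big]e^{-\lambda t}.
\]
\end{cor}

\begin{proof}
With $u=N_t-m$, take $\rho_s=N_t-su$, $V_s=0$ and $q_s=u/\Omega_{\rho_s}$. Since $\Omega_{\rho_s}\ge\sqrt a$, this path costs at most $g^2\|u\|_2^2$. Now apply the theorem.
\end{proof}

\begin{remark}
Nothing is lost in the constants. Let $\gamma=\max_k\hat W(k)_-$, which is $1/\vartheta^\sharp$ in the notation of \cite{CL}. The proof given there works in the convex regime $\gamma<1/b$, and produces $\sigma^\dagger=\frac12(1/b-\gamma)$ and $\lambda^\dagger=\sqrt a\,\sigma^\dagger$. By Plancherel, $Q\ge-\gamma\|u\|_2^2\ge-(\gamma/\alpha)S$, so in that regime we may take $\theta=\gamma/\alpha<1$ in \eqref{secant}--\eqref{upper}. Since $\alpha b=\ell/(1-e^{-\ell})>2\log2>\frac43$ and $(1-\theta)^2\ge\frac34-\theta$, our argument then gives
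\[
\sigma=\tfrac12(\alpha-\gamma)\ge\sigma^\dagger,\qquad
\lambda=(1-\theta)^2\alpha\sqrt a\ \ge\ \big(\tfrac34\alpha-\gamma\big)\sqrt a\ \ge\ 2\lambda^\dagger .
\]
\end{remark}

\begin{remark}\label{nonconvex}
Invariance does not imply convexity. Suppose that $\gamma=-\hat W(k)>0$, and fix $b>1/\gamma$. Take $\kappa$ so small that the condition of Proposition \ref{inv}(i) holds, and choose $\mu$ so that $m=\kappa b$. Then Theorem \ref{main} applies. Yet at constant densities just below $b$, the second variation of $\G$ in the direction $\cos(k\cdot x)$ is negative.
\end{remark}

\section{Appendix}

For completeness we include the standard semigroup construction of solutions (cf.\ \cite{H}). Constants in this section may depend on $L$, $W$ and $\mu$; they do not enter $\sigma$ or $\lambda$.

\begin{lemma}\label{exist}
For $N_0\in C^2(\T)$, Eq.~\eqref{eq} has a maximal solution in $C([0,T);C^2)\cap C^1([0,T);C^0)$, which is unique among continuous weak solutions. For short times it depends continuously on $N_0$ in $C^2$. If $\sup_{t<T}\|N_t\|_\infty<\infty$, then $T=\infty$.
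\end{lemma}

\begin{proof}
Let $F(N)=N\nabla w_N$, and let $R(N)$ be the last two terms of Eq.~\eqref{eq}. For continuous $N$, the weak form of the equation is equivalent to
\[
N_t=e^{t\Delta}N_0+\int_0^t\Big[\nabla\cdot e^{(t-s)\Delta}F(N_s)+e^{(t-s)\Delta}R(N_s)\Big]ds .
\]
Let $j\in\{0,2\}$. On $C^j$ the heat semigroup is strongly continuous, with $\|e^{t\Delta}\|\le1$ and $\|\nabla e^{t\Delta}\|\le Ct^{-1/2}$. The maps $F$ and $R$ are Lipschitz on bounded subsets of $C^j$, because $C^j$ is a Banach algebra on which convolution with $W$ or $\nabla W$ is bounded. So the right side is a contraction on a ball of $C([0,\tau];C^j)$, where $\tau>0$ depends only on a bound for $\|N_0\|_{C^j}$. The case $j=0$ gives uniqueness. The case $j=2$ gives existence, continuous dependence, and continuation for as long as $\|N_t\|_{C^2}$ stays bounded. The right side of Eq.~\eqref{eq} is then continuous, so the solution is $C^1$ in time.

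Suppose now that $\|N_t\|_\infty$ is bounded. Then $w_{N_t}$ is bounded in $C^2$, while $\|\nabla w_{N_t}\|_{C^2}\le C\|N_t\|_{C^2}$. By the product rule, the $C^2$ norms of $F(N_t)$ and $R(N_t)$ are at most a constant times $y(t):=1+\|N_t\|_{C^2}$. Hence
\[
y(t)\le y(0)+C\int_0^t\big(1+(t-s)^{-1/2}\big)y(s)\,ds .
\]
Choose $K$ with $C\int_0^\infty(1+s^{-1/2})e^{-Ks}ds\le\frac12$. Multiplying by $e^{-Kt}$ and taking suprema over compact time intervals gives $y(t)\le2y(0)e^{Kt}$. Therefore $T=\infty$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BE} D.~Bakry and M.~\'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math.\ 1123, Springer (1985), 177--206.

\bibitem{CMV} J.~A.~Carrillo, R.~J.~McCann and C.~Villani, \emph{Kinetic equilibration rates for granular media and related equations: entropy dissipation and mass transportation estimates}, Rev.\ Mat.\ Iberoamericana 19 (2003), 971--1018.

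\bibitem{CL} L.~Chayes and H.~K.~Lei, \emph{Transport and equilibrium in non--conservative systems}, arXiv:1410.3923.

\bibitem{CP} L.~Chayes and V.~Panferov, \emph{The McKean--Vlasov equation in finite volume}, J.\ Stat.\ Phys.\ 138 (2010), 351--380.

\bibitem{H} D.~Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math.\ 840, Springer (1981).

\bibitem{KNS} H.~Karimi, J.~Nutini and M.~Schmidt, \emph{Linear convergence of gradient and proximal--gradient methods under the Polyak--\L ojasiewicz condition}, Proceedings of ECML PKDD (2016).

\bibitem{KV} S.~Kondratyev and D.~Vorotnikov, \emph{Convex Sobolev inequalities related to unbalanced optimal transport}, arXiv:1904.04112.

\bibitem{LMS} L.~Liu, M.~B.~Majka and \L.~Szpruch, \emph{Polyak--\L ojasiewicz inequality on the space of measures and convergence of mean--field birth--death processes}, Appl.\ Math.\ Optim.\ 87 (2023), article 48.

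\bibitem{LLN} Y.~Lu, J.~Lu and J.~Nolen, \emph{Accelerating Langevin sampling with birth--death}, arXiv:1905.09863.

\bibitem{MZ} A.~Mielke and J.-J.~Zhu, \emph{Hellinger--Kantorovich gradient flows: global exponential decay of entropy functionals}, arXiv:2501.17049.

\bibitem{P} B.~T.~Polyak, \emph{Gradient methods for the minimisation of functionals}, USSR Comput.\ Math.\ Math.\ Phys.\ 3 (1963), 864--878.

\end{thebibliography}

\end{document}
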